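\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\SMC}{\mathrm{SMC}}
\newcommand{\Bicat}{\mathrm{Bicat}}
\newcommand{\Tri}{\mathrm{Tri}}
\newcommand{\Gray}{\mathrm{GrayCat}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\Gpd}{\mathrm{Gpd}}
\newcommand{\Mag}{\mathrm{Mag}}
\newcommand{\Pres}{\mathrm{Pres}}
\newcommand{\CN}{\mathrm{CN}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal A}
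\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bT}{\mathbb T}

\begin{document}

\title{Internal bicategories model symmetric monoidal 3-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douglas and Henriques proposed bicategories internal to symmetric monoidal categories as a notion of symmetric monoidal 3-category, and showed that each has an underlying tricategory. We prove that, once the triequivalences are inverted, they form exactly the $\infty$-category of symmetric monoidal 3-categories defined by complete 3-fold Segal spaces. As a consequence we prove a conjecture of Bartels, Douglas, and Henriques: conformal nets form a symmetric monoidal 3-category of the kind to which the cobordism hypothesis refers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
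\tableofcontents

This paper compares two notions of symmetric monoidal 3-category. The first, due to Douglas and Henriques~\cite{DH}, is a bicategory internal to symmetric monoidal categories. It is given by a finite list of data and axioms, which can be checked in analytic examples such as conformal nets. The second is a commutative monoid in complete 3-fold Segal spaces. It involves infinitely many coherences, and it is the notion used in the cobordism hypothesis. We show that the two notions have the same homotopy theory.

Section~\ref{sec-notions} recalls the two notions and states the results. In Section~\ref{sec-tri} we show that a freely generated tricategory, in the sense of~\cite{DH}, is equivalent to its universal Gray category. In Section~\ref{sec-spaces} we allow the cells of a tricategory to form spaces, and show that Segal 3-categories are a reflective localization of these objects. In Section~\ref{sec-internal} we locate internal bicategories among tricategories in spaces, and prove the comparison in both directions. An appendix sorts the axioms of~\cite{DH} into the groups that we use.

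\section{Two notions of symmetric monoidal 3-category}\label{sec-notions}

\subsection{Internal bicategories}

Let $\cK$ be either the 2-category $\CAT$ of categories or the 2-category $\SMC$ of symmetric monoidal categories, strong symmetric monoidal functors, and monoidal transformations. In both, the fibrations of~\cite{DH} are the isofibrations. Pullbacks along them exist and are computed on underlying categories.

A \emph{bicategory object} in $\cK$~\cite[Def.~3.4]{DH} has groupoids $C_0$ and $C_1$, a category $C_2$, and isofibrations
\[
C_1\to C_0\times C_0,\qquad C_2\to C_1\times_{C_0\times C_0}C_1 .
\]
These carry nine functors [B1-1]--[B1-9] and eighteen natural isomorphisms [B2-1]--[B2-18], subject to axioms [B3-1]--[B3-26]. The word \emph{tricategory} will refer to~\cite[Def.~4.1]{DH}, with data [T1-1]--[T1-33] and axioms [T2-1]--[T2-41]. The label of an axiom includes its reflections.

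Both definitions require certain cells to be invertible. We count the inverses, and the globular cells witnessing them, as part of the data; Remark~\ref{rem-inverses} shows that this choice is immaterial. Let $\Bicat(\cK)$ be the category of bicategory objects and \emph{strict morphisms}, that is, triples of 1-morphisms of $\cK$ that commute with all the structure. Let $\Tri$ be the category of tricategories and strict functors. The construction in~\cite[Thm.~4.3]{DH} is a functor
\[
U:\Bicat(\cK)\to\Tri .
\]
The 0-, 1-, and 2-cells of $UC$ are the objects of $C_0$, $C_1$, and $C_2$, and its 3-cells are the morphisms of $C_2$ with identity source and target. This functor discards the symmetric monoidal structure.

\subsection{Segal 3-categories}\label{sec-segal}

Let $\cS$ be the $\infty$-category of spaces. Let $\Cat_3$ be the $\infty$-category of \emph{Segal 3-categories}: complete 3-fold Segal spaces in which the 3-morphisms with a given boundary form a discrete space. A \emph{symmetric monoidal Segal 3-category} is an object of $\CMon(\Cat_3)$, that is, a $\Gamma$-object satisfying the Segal condition.

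We use two known results about the category $\Gray$ of Gray categories. First, Lack~\cite{Lack11} constructed a combinatorial model structure on it. Every object is fibrant, the weak equivalences are the triequivalences, and the trivial fibrations are the covers defined in Section~\ref{sec-cells}.

Second, Haugseng~\cite[Thm.~1.1, \S5]{Haugseng} proved the following. If $\mathbf V$ is a left proper tractable monoidal model category satisfying the monoid axiom, then $\mathbf V$-categories, localized at the Dwyer--Kan equivalences, are equivalent to $\infty$-categories enriched in the localization of $\mathbf V$. This applies to categories, and then to 2-categories with the Gray tensor product~\cite{Lack02,Lack04}. The Gray tensor product localizes to the cartesian product, because $A\otimes B\to A\times B$ is a biequivalence. Iterated enrichment agrees with iterated complete Segal spaces~\cite[Thm.~1.3]{Haugseng}, so we obtain a functor
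\[
\gamma:\Gray\to\Cat_3
\]
that exhibits $\Cat_3$ as the localization at the triequivalences. The \emph{tricategory associated to} $X\in\Cat_3$ is a Gray category $G$ with $\gamma G\simeq X$. Remark~\ref{rem-intrinsic} describes it in terms of the morphisms of $X$.

\subsection{Main results}

Let $W$ denote the class of strict functors that are triequivalences, and also the class of strict morphisms $F$ for which $UF$ is one.

\begin{theorem}\label{thm-main}
There is a functor $N:\Bicat(\SMC)\to\CMon(\Cat_3)$ with the following properties.
\begin{enumerate}
\item For every $C$ there is a span of strict triequivalences $UC\leftarrow Q\to G$, where $G$ is a Gray category and $\gamma G$ is the underlying Segal 3-category of $NC$.
\item A strict morphism lies in $W$ if and only if $N$ takes it to an equivalence.
\item The functor $N$ induces an equivalence of $\infty$-categories
\[
\Bicat(\SMC)[W^{-1}]\simeq\CMon(\Cat_3).
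\]
In particular, every symmetric monoidal Segal 3-category arises from a bicategory object in $\SMC$.
\end{enumerate}
The same statements hold with $\CAT$ and $\Cat_3$ in place of $\SMC$ and $\CMon(\Cat_3)$. Moreover, $U$ induces an equivalence $\Bicat(\CAT)[W^{-1}]\simeq\Tri[W^{-1}]$.
\end{theorem}

Bartels, Douglas, and Henriques proved that finite-index conformal nets form a dicategory object $\CN$ in $\SMC$~\cite{BDH4}, and that they are fully dualizable~\cite{BDH5}. To deduce the existence of field theories from the cobordism hypothesis, they assume the following statement, which they pose as a conjecture in a footnote to the introduction of~\cite{BDH5}.

\begin{cor}\label{cor-nets}
There is a $\Gamma$-object $\CN'$ in complete 3-fold Segal spaces, satisfying the Segal condition, whose associated tricategory is equivalent to that of $\CN$.
\end{cor}

The equivalence comes from a map of commutative monoids, so it respects the tensor products as well. We make no claim about the cobordism hypothesis itself.

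One dimension lower, Shulman~\cite{Shulman} and Hansen--Shulman~\cite{HS} construct symmetric monoidal bicategories from symmetric monoidal double categories, and Stenzel~\cite{Stenzel} identifies symmetric monoidal bicategories with $E_\infty$-monoids. In dimension three and without a tensor product, Garner--Gurski~\cite{GG} construct tricategories from locally cubical bicategories, and Ferrer~\cite{Ferrer} compares algebraic tricategories with Gray categories at the level of homotopy categories; see also~\cite[\S7]{Lack11}. The analogous comparison for weak groupoids is Grothendieck's homotopy hypothesis, proved in dimension three by Henry--Lanari~\cite{HL} and recently announced in general~\cite{OpenAI}. We rely on the coherence theorem of Gordon--Power--Street in the form given by Garner and Guthmann. The use of completion is modelled on Rezk~\cite{Rezk}, and the device of recording a set of objects alongside a complete object is modelled on Ayala--Francis~\cite{AF}.

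\begin{remark}
The fibration conditions cannot be dropped, although the construction of $UC$ does not use them. Let $C_0=C_1=C_2$ be the free symmetric monoidal groupoid on two objects, and let all structure maps be identities. Then $UC$ is a set, and its tensor product is not commutative.
\end{remark}

\section{Tricategories}\label{sec-tri}

\subsection{Cells and covers}\label{sec-cells}

We write composites in diagrammatic order. Horizontal composition and whiskering are denoted by $\ast$, vertical composition by $\cdot$, and identity 1-cells by $I$. The associator and the left and right identity 2-cells are $a$, $l$, and $r$. The \emph{constraint 3-cells} are [T1-10]--[T1-27], the witnesses for the inverses of $a$, $l$, $r$, and the inverses of all these.

A tricategory is a 3-globular set with finitary operations, so $\Tri$ is locally finitely presentable. Apart from the specification of sources and targets, all its axioms are equations between 3-cells. For $0\le k\le 3$, let $D^k$ be the free tricategory on a $k$-cell, and let $S^k$ be free on a parallel pair of $k$-cells. Any two objects count as parallel. Put $S^{-1}=\emptyset$ and $D^4=D^3$. We have maps
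\[
j_k:S^{k-1}\to D^k\qquad(0\le k\le4),
\]
where $j_4$ identifies the two 3-cells. A pushout of $j_k$ is a \emph{cell attachment}.

\begin{definition}
A strict functor is a \emph{cover} if it has the right lifting property with respect to every $j_k$. A \emph{cell complex} is the colimit of a sequence $\emptyset=Q^0\to Q^1\to\cdots$ in which each map attaches a set of cells. The tricategories obtained from $\emptyset$ by finitely many cell attachments form a full subcategory $\bT\subset\Tri$.
\end{definition}

Thus a cover lifts cells with prescribed boundary, and it lifts 3-cells uniquely. A map out of a cell complex lifts along any cover.

Call two parallel 3-cells \emph{equivalent} if they are equal. For $k\le2$, call parallel $k$-cells $x,x'$ equivalent if there are $(k+1)$-cells $x\to x'\to x$ whose two composites are equivalent to identities. A strict functor $F$ is \emph{faithful} if it is injective on the 3-cells with any given boundary. It is a \emph{triequivalence} if it is faithful, every object of the target is equivalent to one in the image, and, for parallel cells $x,x'$, every cell $Fx\to Fx'$ is equivalent to the image of a cell $x\to x'$. Covers are triequivalences.

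\begin{lemma}\label{lem-square}
In a commutative square in $\Tri$ whose vertical maps are covers, the top map is a triequivalence if and only if the bottom map is.
\end{lemma}
\begin{proof}
A cover reflects equivalence of parallel cells. This follows by downward induction on dimension, since the witnessing cells can be lifted. To solve a lifting problem for the bottom map, lift it to the top, solve it there, and push the solution down. To solve one for the top map, push it down, solve it, and lift the solution; the lift is a solution because the right-hand cover reflects equivalence. Faithfulness is transferred in the same way.
\end{proof}

A \emph{magma graph} is a graph with an identity edge at each vertex and a composition of composable edges, subject to no axioms. The functor taking a tricategory to its magma graph of 0- and 1-cells has a right adjoint, which inserts one cell between each parallel pair in dimensions 2 and 3. It therefore preserves colimits. Consequently \emph{the 0- and 1-cells of a cell complex form the free magma graph on the attached 0- and 1-cells}.

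A Gray category, in the form of~\cite[Def.~2.8]{DH}, is a tricategory in which $a$, $l$, $r$, their chosen inverses, and all constraint 3-cells other than the switch [T1-17] are identities. The switch of two 2-cells is then an identity whenever one of them is. The inclusion $\Gray\subset\Tri$ is full and preserves limits and filtered colimits, so it has a left adjoint $L$. We write $\eta$ for the unit.

\subsection{Comparison with algebraic tricategories}

We call the tricategories of~\cite{GPS}, in the form given by Gurski~\cite[Ch.~4]{Gurski}, \emph{algebraic tricategories}. Their horizontal composition is a pseudofunctor $\otimes$ on a product of bicategories. We write it too in diagrammatic order, which amounts to reversing the 1-cells. The following form of the coherence theorem is the one we need.

\begin{theorem}[\cite{GPS,Gurski,Garner,Guthmann}]\label{thm-gps}
For every algebraic tricategory $S$ there are strict functors of algebraic tricategories $S\leftarrow\widehat S\to G$, where $G$ is a Gray category, the first functor is a cover, and the second is a triequivalence.
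\end{theorem}

The coherence theorem provides a weak triequivalence $S\to G$. Garner~\cite[\S\S3--4]{Garner} shows that, up to isomorphism, weak functors out of $S$ are strict functors out of a universal cover $\widehat S\to S$. Guthmann~\cite{Guthmann} constructs such a span directly.

We also need the biequivalence $\Hom(A\times B,E)\simeq\Hom(A,\Hom(B,E))$ for bicategories~\cite[(1.34)]{Street}; see~\cite[\S1.3]{Verity} and~\cite{Campbell} for the calculus of several variables. A pseudofunctor on a product restricts to a pseudofunctor in each variable, together with switches relating the variables. We use the following consequences of the biequivalence.
\begin{enumerate}
\item[(P1)] Suppose given pseudofunctors in each of two variables, with a natural invertible switch that is compatible with their unit and composition constraints. These data are isomorphic to the restriction of a pseudofunctor $\otimes$ on the product, by an isomorphism that is the identity on objects. One may take $\alpha\otimes\beta=(\alpha\ast g)\cdot(f'\ast\beta)$ for $\alpha:f\to f'$ and $\beta:g\to g'$.
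\item[(P2)] A family of 1-cells between two pseudofunctors on a product, pseudonatural in each variable and compatible with the switch for each pair of variables, is the restriction of a pseudonatural transformation.
\item[(P3)] A family of 2-cells between two such transformations is a modification if it is one in each variable.
\end{enumerate}

By [T2-27]--[T2-41], the 2- and 3-cells of a tricategory form categories, the operations with values in 2-cells are functors, and the constraint 3-cells are natural.

\begin{lemma}\label{lem-transport}
In a tricategory $T$, replace some of the operations with values in 2-cells by naturally isomorphic functors, and conjugate the constraint 3-cells by the induced isomorphisms. The result is a tricategory $T'$, and there is a span of covers $T\leftarrow P\to T'$.
\end{lemma}
\begin{proof}
The given isomorphisms induce a natural isomorphism between the old and new values of each composite operation. These conjugate each edge of an axiom for $T$ into the corresponding edge for $T'$, so $T'$ satisfies the axioms. Let $P$ have the 0- and 1-cells of $T$. Its 2-cells are the invertible 3-cells $\alpha\to\alpha'$ of $T$, and its 3-cells are commutative squares. Let each operation act on $\alpha$ as in $T$ and on $\alpha'$ as in $T'$. The two projections are covers.
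\end{proof}

\begin{prop}\label{prop-faithful}
Every cell complex $Q$ admits a faithful strict functor to a Gray category.
\end{prop}
\begin{proof}
The row numbers below refer to Table~\ref{table-axioms}.

\emph{Composition.} By rows 1--3, the homs of $Q$ are bicategories, and the whiskers and the switch satisfy the hypotheses of (P1). Choose $\otimes$ as in (P1). Lemma~\ref{lem-transport} gives a tricategory $T$ whose whiskers are $-\otimes1$ and $1\otimes-$, and whose constraints [T1-13]--[T1-17] are those obtained by restricting $\otimes$. It also gives covers $Q\leftarrow P\to T$. The first has a section, so there is a faithful strict functor $Q\to T$.

\emph{An algebraic tricategory.} We build an algebraic tricategory $S$ on the hom bicategories of $T$, with composition $\otimes$. Its unit pseudofunctors select $I$ and the identity 2-cell of $I$. By row 4 and (P2), the associator extends to a pseudonatural transformation $\otimes(\otimes\times1)\to\otimes(1\times\otimes)$; here we use the unit constraint $1\otimes1\cong1$ to identify the restrictions of these two pseudofunctors with iterated whiskers. By row 5, $l$ and $r$ are pseudonatural. The chosen inverses make the components of $a$, $l$, $r$ into adjoint equivalences. Taking mates of the naturality cells makes the transformations themselves into adjoint equivalences.

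The data [T1-21] and [T1-25]--[T1-27] are invertible 3-cells
\begin{align*}
a\cdot a&\cong(a\ast k)\cdot a\cdot(f\ast a), & l_f\ast g&\cong a\cdot l_{f\ast g},\\
a\cdot(f\ast r_g)&\cong r_{f\ast g}, & r_f\ast g&\cong a\cdot(f\ast l_g).
\end{align*}
They are modifications by rows 6--7 and (P3). Up to inversion, the first two are the modifications $\pi$ and $\lambda$ of an algebraic tricategory. The mates of the last two, under the adjunction between $r$ and its inverse, give $\rho$ and $\mu$.

There are three axioms to check. Axiom [T2-17] says that the associahedron on five 1-cells commutes; its faces are six pentagonators and three naturality squares of $a$. This is the non-abelian 4-cocycle condition. Axiom [T2-26] and its reflection concern the strings $(f,I,g,h)$ and $(f,g,I,h)$. The faces of each are one pentagonator, two flips [T1-27], one identity expansion [T1-25] or [T1-26], and two naturality squares of $a$. After taking mates, these are the left and right normalization axioms. So $S$ is an algebraic tricategory.

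\emph{Strictification.} Every operation of $T$, except the swap [T1-24], is recovered from $S$ by a fixed formula: restrict to separate variables and undo the mates. In a Gray category these formulas return the whiskers and the switch, and they return identities for the other constraints.

Take $S\leftarrow\widehat S\xrightarrow{\varphi}G$ as in Theorem~\ref{thm-gps}. Apply the same formulas to $\widehat S$, and define the swap in $\widehat S$ by lifting that of $T$. Since 3-cells lift uniquely, this makes $\widehat S$ a tricategory and $\widehat S\to T$ a cover. The faithful functor $\varphi$ preserves all the operations except possibly the swap.

Axiom [T2-23], for the string $(I,I,f)$, contains the swap on exactly one edge, whiskered by $f$ and composed with $l_f$. The functor $\varphi$ sends the other edges to identities. Taking $f=I$, we see that it sends the swap to an identity too. Thus $\varphi$ is a morphism of $\Tri$. Lift $Q\to T$ to $\widehat S$ and compose with $\varphi$.
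\end{proof}

\subsection{Cell complexes cover Gray categories}

\begin{theorem}\label{thm-coherence}
For every cell complex $Q$, the unit $\eta:Q\to LQ$ is a cover.
\end{theorem}
\begin{proof}
The functor of Proposition~\ref{prop-faithful} factors through $\eta$, so $\eta$ is faithful. It remains to lift cells.

Define a Gray category $\mathbb F$ as follows. Its objects are the attached 0-cells of $Q$, and its 1-cells are the paths of attached 1-cells. Its 2-cells are the composable words in letters $(p,x,q)$, where $x$ is an attached 2-cell and $p,q$ are paths that whisker it. There is exactly one 3-cell between any two parallel 2-cells. The evident strict functor $Q\to\mathbb F$ factors through $\eta$. In particular, $\eta$ is injective on objects.

\emph{1-cells.} Write $\alpha\sim\beta$ if there is an invertible 3-cell $\alpha\to\beta$ that $\eta$ sends to an identity. This equivalence relation is compatible with vertical composition and whiskering. Call a 2-cell \emph{structural} if it is built by these two operations from identities, $a$, $l$, $r$, and their chosen inverses. Structural 2-cells map to identities in $LQ$. So do all constraint 3-cells, except for switches of two non-structural 2-cells.

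Hence, modulo $\sim$, vertical composition is associative and unital, and whiskering is functorial. The cells $a$, $l$, $r$ are invertible, are natural in each variable, and satisfy the pentagon and triangle identities. A structural 2-cell satisfies the interchange law with every 2-cell. In particular the structural 2-cells modulo $\sim$ form a bicategory, whose 1-cells form a free magma graph. Mac Lane's coherence theorem gives:
\begin{enumerate}
\item[(i)] Two 1-cells of $Q$ with the same image in $\mathbb F$ are joined by a structural 2-cell, which is unique up to $\sim$.
\end{enumerate}

\emph{2-cells.} Fix a bracketing $[p]$ of each path, with the empty path bracketed as $I$. Put $w(p,x,q)=([p]\ast x)\ast[q]$. We claim that every 2-cell is related by $\sim$ to a composite
\begin{equation}\label{eq-normal}
c_0\cdot w_1\cdot c_1\cdots w_n\cdot c_n ,
\end{equation}
where the $c_i$ are structural and each $w_i$ has the form $w(p,x,q)$. This holds for structural 2-cells, and for attached 2-cells by naturality of $l$ and $r$. The property is preserved by vertical composition. To see that it is preserved by whiskering, work modulo $\sim$ and modulo composition with structural 2-cells on either side. Naturality of $a$ turns $w(p,x,q)\ast g$ into $([p]\ast x)\ast([q]\ast g)$. It turns $f\ast w(p,x,q)$ into $((f\ast[p])\ast x)\ast[q]$. Interchange with the structural cells of (i) then replaces $[q]\ast g$ and $f\ast[p]$ by the chosen bracketings. Since $Q$ is generated by its attached cells, the claim follows.

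The image of~\eqref{eq-normal} in $\mathbb F$ is the word $w_1\cdots w_n$. If two parallel 2-cells have the same image, then their expressions~\eqref{eq-normal} have the same $w_i$, and so have parallel $c_i$. By (i) we conclude:
\begin{enumerate}
\item[(ii)] Parallel 2-cells of $Q$ with the same image in $LQ$ are related by $\sim$.
\end{enumerate}

\emph{Lifting.} Suppose that a cell of $LQ$ lies in the image of $\eta$. We show that it has a preimage with any prescribed parallel lifts of its source and target. For a 1-cell this holds because $\eta$ is injective on objects. For a 2-cell, compose a given preimage with the structural cells of (i). For a 3-cell, first compose a given preimage vertically with structural cells, so that its bounding 1-cells are the prescribed ones. Then compose with the 3-cells supplied by (ii). None of these steps changes the image in $LQ$.

It follows that a composable tuple of cells in the image of $\eta$ lifts to a composable tuple. The image is therefore closed under all the operations. It generates $LQ$, so it is all of $LQ$. Together with the previous paragraph, this gives the lifting property for $j_0,\dots,j_3$.
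\end{proof}

\section{Tricategories in spaces}\label{sec-spaces}

\subsection{The definition}

\begin{definition}
A \emph{tricategory in spaces} is a functor $X:\bT^{\op}\to\cS$ that takes $\emptyset$ to a point and takes the pushout square of each cell attachment to a pullback. These form an $\infty$-category $\cT$. A map $X\to X'$ is a \emph{cover} if, for $0\le k\le4$, the map
\[
X(D^k)\to X(S^{k-1})\times_{X'(S^{k-1})}X'(D^k)
\]
is surjective on $\pi_0$.
\end{definition}

The $\infty$-category $\cT$ is presentable, and it is closed under limits and filtered colimits in presheaves. The map $X(D^3)\to X(S^2)$ has discrete fibers. Indeed, its diagonal is $X(j_4)$, which is a monomorphism because the pushout of $j_4$ along itself is $D^3$. There is a functor $y:\Tri\to\cT$ given by $yT=\Hom(-,T)$, and it preserves and reflects covers.

Covers are closed under composition, base change, and products. By induction on cells, a cover is surjective on $\pi_0$ at every $A\in\bT$. We also have \emph{cancellation}: if $X\to X'$ and the composite $X\to X'\to X''$ are covers, then so is $X'\to X''$. To see this, lift the boundary of a lifting problem to $X$, solve the problem there, and push forward.

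\begin{lemma}\label{lem-y}
\begin{enumerate}
\item The functor $y$ is fully faithful, and its image consists of the set-valued objects.
\item A cell complex is a filtered colimit of objects of $\bT$. The functor $y$ takes the pushouts and the sequential colimit that define it to colimits in $\cT$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each operation is corepresented by a map $D^k\to A$ in $\bT$, where $A$ is free on the finite globular set of inputs. Each axiom is an equality of two such maps. So for set-valued $X$ the sets $X(D^k)$ form a tricategory $T$, functorially in $X$. Restriction to the cells of $A$ gives a natural map $X(A)\to\Hom(A,T)$. It is bijective for the $D^k$, and hence by induction on cells for the spheres and then for all $A$. If $X=yT'$, then $T=T'$.

(2) Objects of $\bT$ are finitely presentable. Hence $y$ preserves filtered colimits, and the filtered colimits of objects of $\bT$ are closed under filtered colimits. Cell attachments within $\bT$ go to pushouts in $\cT$, by the Yoneda lemma. An attaching map into a filtered colimit factors through some stage, so attaching one cell to such a colimit is a filtered colimit of attachments within $\bT$. Attaching a set of cells is a filtered colimit of finite attachments.
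\end{proof}

We will need covers of diagrams indexed by possibly large categories. An \emph{index category} is an ordinary category $\mathcal I$ all of whose slices $\mathcal I_{/i}$ are small. Properties of diagrams are understood objectwise.

\begin{lemma}\label{lem-cover}
For every diagram $X:\mathcal I\to\cT$ on an index category, there is a diagram of cell complexes $Q:\mathcal I\to\Tri$ and a cover $yQ\to X$.
\end{lemma}
\begin{proof}
This is the small object argument. Start with $Q^0=\emptyset$, and suppose given $yQ^n\to X$. For each $i$ and $k$, choose a point in every component of
\[
yQ^n_i(S^{k-1})\times_{X_i(S^{k-1})}X_i(D^k).
\]
For each chosen point, attach to $Q^n$ the free diagram generated at $i$ by $j_k$. At an object $i'$ this attaches one cell for each map $i\to i'$ and each point chosen at $i$, and these form a small set. Call the result $Q^{n+1}$. By Lemma~\ref{lem-y}, the map to $X$ extends over $yQ^{n+1}$ and then over the colimit. Every lifting problem appears at a finite stage and is solved at the next.
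\end{proof}

\subsection{Segal 3-categories are a localization}

The maps $Lj_k$ are cofibrations between cofibrant Gray categories. So $\gamma L:\bT\to\Cat_3$ preserves the initial object and takes cell attachments to pushouts. We may therefore define
\[
H:\Cat_3\to\cT,\qquad (HX)(A)=\Map(\gamma LA,X).
\]

\begin{theorem}\label{thm-reflection}
The functor $H$ is fully faithful and has a left adjoint $\Lambda$. The unit $X\to H\Lambda X$ is a cover. The functor $\Lambda$ takes covers to equivalences and preserves finite products, and $\Lambda yQ\simeq\gamma LQ$ naturally in the cell complex $Q$.
\end{theorem}
\begin{proof}
\emph{The adjoint.} Let $\Lambda$ be the colimit-preserving extension of $\gamma L$ to all presheaves on $\bT$. Its restriction to $\cT$ is left adjoint to $H$.

For a Gray category $G$, the maps $\Hom(LA,G)\to\Map(\gamma LA,\gamma G)$ define a natural map $yG\to H\gamma G$. It is a cover. Indeed, $G$ is fibrant, so it has a Reedy fibrant simplicial resolution with $G_0=G$. This resolution computes the mapping spaces, and it turns each $Lj_k$ into a Kan fibration.

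The composite $yT\to yLT\to H\gamma LT$ has an adjoint $\Lambda yT\to\gamma LT$, which is an equivalence for $T\in\bT$. Triequivalences are closed under filtered colimits, so $\gamma$ preserves filtered colimits. By Lemma~\ref{lem-y}, the adjoint is an equivalence for every cell complex.

\emph{Covers are inverted.} First let $Q\to Q'$ be a cover between cell complexes. Theorem~\ref{thm-coherence} and cancellation show that $LQ\to LQ'$ is a cover. So $\Lambda yQ\to\Lambda yQ'$ is an equivalence.

Next let $yQ_0\to X$ be a cover, with $Q_0$ a cell complex. Using Lemma~\ref{lem-cover}, extend it to a semisimplicial object $yQ_\bullet$ over $X$ in which each $Q_n$ is a cell complex covering the $n$th matching object. Each face map is a composite of base changes of these covers, so it is a cover. At each $A\in\bT$ we obtain a semisimplicial hypercover of the space $X(A)$, and the colimit of such a hypercover is $X(A)$~\cite[\S A.5]{SAG}. Hence $X$ is the colimit of $yQ_\bullet$ in presheaves, and $\Lambda X$ is the colimit of $\Lambda yQ_\bullet$. This is a diagram of equivalences on a weakly contractible category. So $\Lambda yQ_0\to\Lambda X$ is an equivalence.

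For an arbitrary cover $X\to X'$, choose a cover $yQ_0\to X$, and apply the last paragraph to it and to the composite $yQ_0\to X'$.

\emph{Unit and counit.} At a cell complex the unit is the composite $yQ\to yLQ\to H\gamma LQ$, which is a cover by Theorem~\ref{thm-coherence}. For general $X$, choose a cover $yQ\to X$. Since $\Lambda yQ\simeq\Lambda X$, the composite $yQ\to X\to H\Lambda X$ is a cover. By cancellation, so is the unit of $X$.

Every Segal 3-category has the form $\gamma G$. Choose a cover $Q\to G$ by a cell complex. Then $yQ\to H\gamma G$ is a cover, so $\Lambda yQ\simeq\Lambda H\gamma G$. The composite of this equivalence with the counit is $\gamma LQ\to\gamma G$, and $LQ\to G$ is a cover by cancellation. So the counit is an equivalence, and $H$ is fully faithful.

\emph{Products.} The product of two units is a cover $X\times X'\to H(\Lambda X\times\Lambda X')$. Applying $\Lambda$ gives $\Lambda(X\times X')\simeq\Lambda X\times\Lambda X'$. The terminal object is preserved because it lies in the image of $H$.
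\end{proof}

\begin{remark}\label{rem-intrinsic}
The Gray category $LD^k$ is the $k$-dimensional globe, so $(HX)(D^k)$ is the space of $k$-morphisms of $X$. A tricategory covering $HX$ thus consists of enough morphisms of $X$, with chosen composites and constraints. Any two such tricategories are joined by a span of covers, obtained by covering their fiber product over $HX$. A Gray category $G$ with $\gamma G\simeq X$ is one of them.
\end{remark}

\section{Internal bicategories}\label{sec-internal}

We treat the two choices of $\cK$ together. For $\cK=\CAT$, put $\cV=\cS$, $\cT_\cK=\cT$, and $\cB=\Cat_3$. For $\cK=\SMC$, put $\cV=\CMon(\cS)$, $\cT_\cK=\CMon(\cT)$, and $\cB=\CMon(\Cat_3)$. Properties of commutative monoids and their maps refer to the underlying objects. Since $\Lambda$ and $H$ preserve finite products, they induce an adjunction
\[
\Lambda:\cT_\cK\rightleftarrows\cB:H .
\]
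Again $H$ is fully faithful, the unit is a cover, and $\Lambda$ inverts covers.

\subsection{Bicategory objects are presentations}

Let $J\in\bT$ be free on an invertible 3-cell, and let $J\to D^2$ send that 3-cell to an identity.

\begin{definition}
An object $Y\in\cT_\cK$ is \emph{complete} if $Y(D^2)\to Y(J)$ is an equivalence. A \emph{presentation} consists of a tricategory $Q$, a complete $Y\in\cT_\cK$ such that $Y(D^0)$ and $Y(D^1)$ are 1-truncated, and a cover $yQ\to Y$ in $\cT$. A map of presentations is a strict functor, a map in $\cT_\cK$, and a homotopy making the resulting square in $\cT$ commute. Presentations form an $\infty$-category $\Pres$.
\end{definition}

Complete objects are closed under limits. Every $HX$ is complete, because $LJ\to LD^2$ is a cover.

In a presentation, every $Y(A)$ is 1-truncated. Indeed, $J$ is obtained from $S^2$ by attaching 3-cells and relations, so $Y(J)\to Y(S^2)$ has discrete fibers. By completeness, the diagonal of $Y(D^2)\to Y(S^1)$ has discrete fibers. So $Y(D^2)$ and $Y(D^3)$ are 1-truncated, and every $Y(A)$ is a finite limit of the $Y(D^k)$.

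\begin{prop}\label{prop-pres}
There is an equivalence $\Bicat(\cK)\simeq\Pres$ of the form $C\mapsto(UC,YC)$. The objects $YC(D^0)$, $YC(D^1)$, and $YC(D^2)$ of $\cV$ are $C_0$, $C_1$, and the maximal subgroupoid of $C_2$.
\end{prop}
\begin{proof}
\emph{Groupoids.} Let $\Gpd_\cK$ be the ordinary category of groupoids in $\cK$. The 1-truncated objects of $\cV$ form the $(2,1)$-category of the same groupoids. Hence $\Gpd_\cK$ is equivalent to the $\infty$-category of pairs consisting of a 1-truncated $V\in\cV$ and a set $O$ with a $\pi_0$-surjection $O\to V$. Indeed, transport of structure turns a pair into a groupoid with object set $O$. It turns a map of pairs into a unique 1-morphism with the given effect on objects.

Under this equivalence, a 1-morphism is an isofibration exactly when $O\to O'\times_{V'}V$ is surjective on $\pi_0$. A square with an isofibration as one leg is a strict pullback exactly when it is a homotopy pullback and a pullback on objects. So covers $yQ\to Y$ with $Y$ objectwise 1-truncated correspond to functors $Z:\bT^{\op}\to\Gpd_\cK$ that take $\emptyset$ to a point, the $j_k$ to isofibrations, and cell attachments to strict pullbacks. Here $Q$ is recovered from the objects of $Z$, by Lemma~\ref{lem-y}.

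\emph{Operations.} Apply Lemma~\ref{lem-y}(1) to $\Hom(K,Z(-))$ for all $K\in\Gpd_\cK$. By the Yoneda lemma, such a functor $Z$ amounts to the following data.
\begin{itemize}
\item A globular object $Z_0,\dots,Z_3$ in $\Gpd_\cK$ whose boundary maps $Z_k\to Z(S^{k-1})$ are isofibrations, the last with discrete fibers.
\item Morphisms [T1-1]--[T1-33], with the chosen inverses, that satisfy the tricategory axioms as equations in $\Gpd_\cK$.
\end{itemize}
The value $Z(A)$ is recovered as an iterated pullback. The discreteness condition says that $Z(j_4)$ is an isofibration.

\emph{0-data.} Let $p:E\to B$ be an isofibration in $\cK$ with $B$ a groupoid. Call an arrow of $E$ \emph{vertical} if it lies over an identity. Let $V_0$ be the maximal subgroupoid of $E$, and let $V_1$ be the groupoid of vertical arrows and isomorphisms between them. Then $V_1\rightrightarrows V_0$ is a category object over $B$ in $\Gpd_\cK$, and it has three properties:
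\begin{itemize}
\item the map $V_0\to B$ is an isofibration;
\item the map $V_1\to V_0\times_BV_0$ is an isofibration with discrete fibers;
\item the identities give an equivalence from $V_0$ to the invertible arrows in $V_1$.
\end{itemize}
We claim that this is an equivalence from the ordinary category of such $p$ to the ordinary category of category objects with these properties.

The nerve of such a category object is a Segal space with discrete mapping spaces. It is complete, because an inverse up to isomorphism can be corrected to a strict inverse by lifting. When it comes from $p$, it is equivalent to Rezk's classifying diagram of $E$, since $B$ is a groupoid. The classifying diagram identifies the $(2,1)$-category of categories with the complete Segal spaces that have discrete mapping spaces~\cite{Rezk}. It preserves products, so it does the same for commutative monoids. A functor to $B$ corresponds to an augmentation. Thus a category object determines $E$ and $p$ up to equivalence. As in the first step, we make them strict by taking the objects of $E$ to be those of $V_0$. Then $V_1$ and the vertical arrows of $E$ are equivalent discrete fibrations over $V_0\times_BV_0$, so the equivalence is represented by a unique isomorphism. The same argument applies to morphisms, and this proves the claim.

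Apply the claim with $B=Z_1\times_{Z_0\times Z_0}Z_1$ and the category object $Z_3\rightrightarrows Z_2$. The data [T1-28] and [T1-29], the axioms [T2-27] and [T2-28], and completeness together amount to an isofibration $C_2\to B$ in $\cK$. With $C_0=Z_0$ and $C_1=Z_1$, this is the 0-data of a bicategory object.

\emph{1-data.} The morphisms [B1-1] and [B1-2] are [T1-1] and [T1-2]. The domain of each remaining 1-datum is a fiber product of base changes of $C_2\to B$, over the groupoid of its bounding 1-cells. The correspondence just established preserves such fiber products. So these 1-data correspond to functors of category objects. Their object parts are [T1-3]--[T1-9] and the chosen inverses. Their arrow parts are [T1-30]--[T1-33], and functoriality is [T2-29], [T2-31], [T2-32], [T2-35], and [T2-38].

\emph{2-data.} The 2-data of a bicategory object are vertical isomorphisms. The components of each form a morphism of $\Gpd_\cK$ with target $Z_3$. Being such a morphism expresses naturality with respect to isomorphisms and, for $\SMC$, monoidality. These morphisms are [T1-10]--[T1-27] and the witnesses for the inverses. Every arrow in the domain of a 2-datum is an isomorphism followed by a vertical arrow. So full naturality amounts to naturality for vertical arrows in each variable. This is [T2-30], [T2-33], [T2-34], [T2-36], [T2-37], and [T2-39]--[T2-41].

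\emph{3-axioms.} Equalities of natural transformations are checked on components. So [B3-1]--[B3-26] correspond to [T2-1]--[T2-26], and the triangle identities for the inverses correspond as well.

This accounts for all the data and axioms on both sides, and strict morphisms correspond to strict morphisms. The objects of $Z$ form the tricategory $UC$.
\end{proof}

\subsection{Bicategories in $\SMC$ are symmetric monoidal 3-categories}

Define $N:\Bicat(\cK)\to\cB$ by $NC=\Lambda YC$.

\begin{proof}[Proof of Theorem~\ref{thm-main}, parts (1) and (2)]
Choose a cover $Q\to UC$ by a cell complex. The composite $yQ\to yUC\to YC$ is a cover. By Theorem~\ref{thm-reflection}, the underlying object of $NC$ is $\Lambda yQ\simeq\gamma LQ$. By Theorem~\ref{thm-coherence}, $UC\leftarrow Q\to LQ$ is a span of covers. This proves (1).

Given $F:C\to C'$, choose such covers $Q$ and $Q'$, and lift $UF$ to a map $Q\to Q'$. The underlying map of $NF$ is the image of $LQ\to LQ'$ under $\gamma$. So $NF$ is an equivalence exactly when $LQ\to LQ'$ is a triequivalence. By two applications of Lemma~\ref{lem-square}, this holds exactly when $UF$ is a triequivalence.
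\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-nets}]
Work in a universe in which $\CN$ is small. It is a dicategory object in $\SMC$~\cite{BDH4}, and hence a bicategory object~\cite[Prop.~3.8]{DH}. Put $\CN'=N(\CN)$ and apply part (1). If a strict $\Gamma$-object in the model category of complete 3-fold Segal spaces is wanted, rectify by~\cite[Prop.~4.2.4.4]{HTT}. The comparison is induced by the unit $Y(\CN)\to H(\CN')$, which is a cover of commutative monoids.
\end{proof}

\begin{remark}\label{rem-inverses}
Two choices of inverse for [B1-7], [B1-8], or [B1-9] are related by a unique vertical 2-isomorphism compatible with the witnesses. The construction of Lemma~\ref{lem-transport} applies to bicategory objects, with the category of vertical isomorphisms of $C_2$ as the object of 2-cells. It joins the two choices by a span in $W$. So $NC$ is independent of the choice, up to equivalence.
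\end{remark}

\subsection{Symmetric monoidal 3-categories are bicategories in $\SMC$}

For the converse we must cover the spaces of objects and of 1-morphisms by 1-types, compatibly with both composition and the tensor product. Two facts make this possible. Composition in a bicategory object satisfies no equations at the level of $C_1$. And finite coproducts of commutative monoids are products, so they do not raise the truncation level.

\begin{prop}\label{prop-truncate}
For every diagram $X:\mathcal I\to\cT_\cK$ of complete objects on an index category, there is a cover $Y\to X$ in $\Fun(\mathcal I,\cT_\cK)$ such that $Y$ is complete and $Y(D^0)$ and $Y(D^1)$ are 1-truncated.
\end{prop}
\begin{proof}
\emph{Magma graphs.} Let $\Mag$ be the $\infty$-category of magma graphs in spaces. An object is a map $E\to V\times V$ together with maps $i:V\to E$ and $m:E\times_VE\to E$ over $V\times V$. Evaluation on $D^0$ and $D^1$ gives a limit-preserving functor $M:\cT\to\Mag$. Define
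\[
(RP)(A)=\Map_{\Mag}(MyA,P)\qquad(P\in\Mag,\ A\in\bT).
\]
The magma graph $MyA$ consists of the bracketed words in the finite graph $\Gamma_A$ of attached 0- and 1-cells. A map $MyA\to P$ consists of images for the vertices, a point $x_w$ for each word $w$, and, when $w$ is not a single edge, a path from $x_w$ to the value of $i$ or $m$ on its constituents. By induction on $w$, each such point together with its path is a contractible choice. So $(RP)(A)$ is the space of graph maps $\Gamma_A\to P$.

It follows that $RP$ lies in $\cT$, and that $RP(D^k)\simeq RP(S^{k-1})$ for $k\ge2$. Also $RP$ is complete. Applying $M$ to maps out of $yA$ gives a natural map $X\to RMX$, which is an equivalence on $D^0$ and $D^1$. Both $M$ and $R$ preserve limits, so all of this extends to commutative monoids and to diagrams.

\emph{0-cells.} Every $F\in\Fun(\mathcal I,\cV)$ receives a $\pi_0$-surjection from a 1-truncated diagram. Indeed, choose a point in each component of each $F_i$, and take the free diagram on these points. Its values are sets when $\cV=\cS$, and are free symmetric monoidal groupoids on sets when $\cV=\CMon(\cS)$. Choose such a surjection $V\to X(D^0)$.

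\emph{1-cells.} Put
\[
E'=(V\times V)\times_{X(S^0)}X(D^1).
\]
It inherits identity and composition maps over $V\times V$. Choose a $\pi_0$-surjection $K\to E'$ with $K$ 1-truncated. Define an endofunctor of the slice of $\Fun(\mathcal I,\cV)$ over $E'$ by
\[
\Phi(E)=K\sqcup V\sqcup(E\times_VE).
\]
Here $\sqcup$ is the coproduct in $\Fun(\mathcal I,\cV)$. The last two summands map to $E'$ by its identity and its composition.

The functor $\Phi$ preserves sequential colimits, since these commute with finite limits in $\cV$. It also preserves 1-truncated objects, since $\sqcup$ is a disjoint union or a product. Let $E$ be the colimit of the iterates of $\Phi$ on the initial object. Then $E$ is 1-truncated, and $\Phi(E)\simeq E$ over $E'$. The last two summands make $P=(V,E)$ a magma graph with a map to $MX$. The first summand shows that $E\to E'$ is surjective on $\pi_0$. Hence $RP\to RMX$ is a cover.

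\emph{Higher cells.} Put $Y=X\times_{RMX}RP$. It is a limit of complete objects, and it covers $X$ by base change. Finally, $Y(D^0)\simeq V$ and $Y(D^1)\simeq E$.
\end{proof}

\begin{prop}\label{prop-lift}
Let $\mathcal I$ be an index category.
\begin{enumerate}
\item Every $X:\mathcal I\to\cB$ is equivalent to $NC$ for some $C:\mathcal I\to\Bicat(\cK)$.
\item If $C,C':\mathcal I\to\Bicat(\cK)$ satisfy $NC\simeq NC'$, then there is a span of natural transformations $C\leftarrow C''\to C'$ with components in $W$.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition~\ref{prop-pres} we may work with presentations.

(1) Choose a cover $Y\to HX$ by Proposition~\ref{prop-truncate}, and a cover $yQ\to Y$ by Lemma~\ref{lem-cover}. Then $(Q,Y)$ is a diagram of presentations, and $\Lambda Y\simeq\Lambda HX\simeq X$.

(2) Write the two diagrams as $(Q,Y)$ and $(Q',Y')$, with $\Lambda Y\simeq X\simeq\Lambda Y'$. The units give covers $Y\to HX\leftarrow Y'$. Their fiber product is complete, so Proposition~\ref{prop-truncate} gives a cover $Y''\to Y\times_{HX}Y'$. The projection
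\[
yQ\times_YY''\times_{Y'}yQ'\to Y''
\]
is a cover in $\Fun(\mathcal I,\cT)$. Cover its source by some $yQ''$. Then $(Q'',Y'')$ is a diagram of presentations that maps to both given diagrams. The maps $Y\leftarrow Y''\to Y'$ are covers, so $N$ inverts both maps of presentations. By part (2) of Theorem~\ref{thm-main}, they lie in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}, part (3)]
Write $\cA=\Bicat(\cK)$. Let $q:\cA\to\cA[W^{-1}]$ be the localization, and let $\overline N:\cA[W^{-1}]\to\cB$ be the functor induced by $N$.

For a quasicategory $\mathcal E$, let $\Delta/\mathcal E$ be its category of simplices. It is an index category, since its slices have the form $\Delta_{/[n]}$. We use Joyal's theorem that the last vertex functor $\tau_{\mathcal E}:\Delta/\mathcal E\to\mathcal E$, which is natural in $\mathcal E$, is a localization; see~\cite[Prop.~7.3.15]{Cisinski} or~\cite{Stevenson}.

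By Proposition~\ref{prop-lift}(1), there is a functor $C:\Delta/\cB\to\cA$ with $NC\simeq\tau_\cB$. It takes the maps inverted by $\tau_\cB$ into $W$. So $qC\simeq\Psi\tau_\cB$ for some functor $\Psi:\cB\to\cA[W^{-1}]$. Then $\overline N\Psi\tau_\cB\simeq\tau_\cB$, and hence $\overline N\Psi\simeq\mathrm{id}$.

The two functors $\tau_\cA$ and $C\circ(\Delta/N)$ from $\Delta/\cA$ to $\cA$ become equivalent after composition with $N$. Proposition~\ref{prop-lift}(2) therefore gives
\[
q\tau_\cA\simeq qC\circ(\Delta/N)\simeq\Psi\tau_\cB\circ(\Delta/N)=\Psi N\tau_\cA\simeq\Psi\overline Nq\tau_\cA .
\]
Both $q$ and $\tau_\cA$ are localizations, so $\Psi\overline N\simeq\mathrm{id}$. Thus $\overline N$ is an equivalence.

Finally, consider $\Lambda y:\Tri\to\Cat_3$. It inverts exactly the triequivalences, by the proof of part (2). It satisfies both statements of Proposition~\ref{prop-lift}: use Lemma~\ref{lem-cover} to cover $HX$ for the first, and $yT\times_{HX}yT'$ for the second. The argument just given then shows that $\Tri[W^{-1}]\simeq\Cat_3$. For $\cK=\CAT$, the covers $yUC\to YC$ give $\Lambda yU\simeq N$. So $U$ induces an equivalence of localizations.
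\end{proof}

We have not determined whether every symmetric monoidal Segal 3-category arises from one of the stricter structures of~\cite{DH}, namely a dicategory object or a 2-category object in $\SMC$. The composition built in Proposition~\ref{prop-truncate} is associative only up to 2-cells.

\appendix
\section*{Appendix. Table of data and axioms for tricategories}

Table~\ref{table-axioms} sorts~\cite[Def.~4.1]{DH} into the groups used in Proposition~\ref{prop-faithful}. It omits the 1-cell operations [T1-1] and [T1-2], and the chosen inverses. Each axiom is taken with its reflections.

\begin{table}[ht]
\small
\begin{tabular}{r p{5.2cm} p{2.7cm} p{2.9cm}}
& Structure & Data [T1-$n$] & Axioms [T2-$n$]\\ \hline
1 & The homs are bicategories & 3, 4, 10--12, 28--31 & 1--4, 27--34\\
2 & The whiskers are pseudofunctors & 5, 6, 13--16, 32, 33 & 5, 7, 35, 38, 39\\
3 & The switch is natural and respects identities and composites & 17 & 6, 8, 37\\
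4 & $a$ is pseudonatural in each variable and respects the switches & 9, 18--20 & 9--14, 40, 41\\
5 & $l$ and $r$ are pseudonatural & 7, 8, 22, 23 & 18, 19, 36\\
6 & The pentagonator is a modification in each variable & 21 & 15, 16\\
7 & The identity expansions and the flip are modifications in each variable & 25--27 & 20--22\\
8 & The associahedron commutes & & 17\\
9 & The normalization axioms hold & & 26\\
10 & The swap and the remaining identity axioms & 24 & 23--25\\ \hline
\end{tabular}
\medskip
\caption{The definition of a tricategory, sorted by role.}\label{table-axioms}
\end{table}

\end{document}
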